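\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}

\title[A direct proof of the log-Sobolev criterion]{A direct proof of the log-Sobolev criterion for subelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a locally subelliptic diffusion operator which is symmetric with respect to a probability measure and satisfies the generalized curvature dimension inequality of Baudoin and Garofalo. By a theorem of Baudoin and Bonnefont, Gaussian integrability of the distance then implies a log-Sobolev inequality. We give a short proof, with an explicit constant, which needs no hypercontractivity, no spectral gap criterion and no a priori bound on the gradient of the heat semigroup. It goes through an HWI inequality without vertical term.
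\end{abstract}

\tableofcontents

\section{Introduction and main results}

On a weighted Riemannian manifold, a positive lower bound on the curvature implies the logarithmic Sobolev inequality of Gross \cite{G}, by the criterion of Bakry and \'Emery \cite{BE}. F.-Y. Wang \cite{W1,W2} showed that any lower bound will do, provided the measure has sufficiently light Gaussian tails. Baudoin and Bonnefont \cite{BB} extended Wang's theorem to subelliptic operators, with the generalized curvature dimension inequality of \cite{BG} in place of the curvature bound. The aim of this note is to give a simpler proof of that extension, which is the central result of \cite{BB}.

\medskip

The setting is that of \cite{BB}. Let $\M$ be a smooth connected manifold with a smooth measure $\mu$. Let $L$ be a smooth second order diffusion operator with $L1=0$, locally subelliptic in the sense of \cite{FP}, symmetric and non positive on $C_0^\infty(\M)\subset L^2(\mu)$. Put
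\[
\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big),\qquad \Gamma(f)=\Gamma(f,f).
\]
An absolutely continuous curve $\gamma:[0,\ell]\to\M$ is subunit if, at almost every time, $|(f\circ\gamma)'|\le\sqrt{\Gamma(f)}\circ\gamma$ for all smooth $f$. Any two points $x,y$ are assumed to be joined by such a curve, and $d(x,y)$ is the infimum of the corresponding lengths $\ell$. The space $(\M,d)$ is assumed complete. A second symmetric first order bilinear form $\Gamma^Z$ is given, which obeys the Leibniz rule and satisfies $\Gamma^Z(f):=\Gamma^Z(f,f)\ge0$. Two hypotheses are made throughout:
\begin{itemize}
\item[(H.1)] Some sequence $h_k\in C_0^\infty(\M)$ increases to $1$ and satisfies $\|\Gamma(h_k)\|_\infty+\|\Gamma^Z(h_k)\|_\infty\to0$.
\item[(H.2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(\M)$.
\end{itemize}
Set $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$ and $\Gamma_2^Z(f)=\frac12L\Gamma^Z(f)-\Gamma^Z(f,Lf)$.

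\begin{definition}[\cite{BG}]
Let $\rho_1\in\R$, $\rho_2>0$ and $\kappa\ge0$. The operator $L$ satisfies $\mathrm{CD}(\rho_1,\rho_2,\kappa,\infty)$ if, for all $f\in C^\infty(\M)$ and $\nu>0$,
\begin{equation}\label{cd}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
\end{equation}
\end{definition}

We write $\rho_1^-=\max(-\rho_1,0)$ and
\[
\Ent(f)=\int f\ln f\,d\mu-\int f\,d\mu\,\ln\int f\,d\mu,\qquad \E(g)=\int\Gamma(g)\,d\mu .
\]
Here is the result to be proved.

\begin{theorem}[{\cite[Theorem 1.4]{BB}}]\label{main}
Suppose that $\mu(\M)=1$, that $L$ satisfies $\mathrm{CD}(\rho_1,\rho_2,\kappa,\infty)$, and that
\begin{equation}\label{gauss}
\int e^{\lambda d^2(x_0,x)}\,d\mu(x)<\infty
\end{equation}
for some $x_0\in\M$ and some $\lambda>\rho_1^-/2$. Then there exists $\rho_0>0$ such that
\[
\Ent(f^2)\le\frac2{\rho_0}\,\E(f),\qquad f\in C_0^\infty(\M).
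\]
\end{theorem}

The proof in \cite{BB} has two halves. The first leads from \eqref{cd} to Wang's Harnack inequality. It combines a pointwise computation with a global parabolic comparison theorem. Wang pointed out in \cite{W3} that such a comparison theorem was not available on general non compact manifolds, and he added a Lyapunov condition. The final version of \cite{BG} likewise adds boundedness of the gradients of the semigroup as a hypothesis (Hypothesis 1.4 there). The second half shows that the semigroup is hyperbounded, obtains a defective inequality from Gross' theorem, obtains a spectral gap from Aida's theorem \cite{A} on uniformly positivity improving semigroups, and combines the two. The later treatments \cite{W3,BB2} also go through the Harnack inequality and hyperboundedness.

In Section 2 we keep the pointwise computation and replace the comparison theorem by an elementary lemma, which needs only the functions $h_k$. No hypothesis has to be added to those of Theorem \ref{main}.

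The second half is replaced altogether. Our observation is that the Harnack inequality bounds $\ln P_Tu$ from above, while an inequality of Donsker and Varadhan \cite{DV}, proved by one integration by parts, bounds $\int g^2\ln(u/P_Tu)\,d\mu$ by $T\E(g)$. In Section 3 we add these two bounds and get the next theorem. For $T>0$ and $0<p<1$, let
\begin{equation}\label{const}
C_T=1+\frac{2\kappa}{\rho_2}+2\rho_1^-T,\qquad c=c(p,T)=\frac{C_T}{4(1-p)T}.
\end{equation}
Note that $c\to\rho_1^-/2$ when $p\to0$ and $T\to\infty$. Call a function $g$ \emph{admissible} if it is bounded, locally Lipschitz in charts, and $\E(g)<\infty$. Let $\W_2(\mu_1,\mu_2)^2$ be the infimum of $\int d^2\,d\Pi$ over the couplings $\Pi$ of $\mu_1$ and $\mu_2$.

\begin{theorem}\label{hwi}
Suppose that $\mu(\M)=1$ and that $L$ satisfies $\mathrm{CD}(\rho_1,\rho_2,\kappa,\infty)$. For $T>0$, $0<p<1$ and every admissible $g$ with $\int g^2d\mu=1$,
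\[
\Ent(g^2)\le\frac Tp\,\E(g)+c\,\W_2(g^2\mu,\mu)^2 .
\]
\end{theorem}

This is an HWI inequality in the sense of Otto and Villani \cite{OV}. The semigroup argument of Bobkov, Gentil and Ledoux \cite{BoGL} relies on a gradient commutation, which produces a term in $\Gamma^Z$ in the present setting \cite[Section 4]{BB}. An HWI inequality without that term was asked for in the introduction of \cite{W3}. As a by-product, the vertical term can be dropped from \cite[Theorem 1.5]{BB}; see Corollary \ref{T2}.

In Section 4 we deduce Theorem \ref{main} by adding three linear inequalities, and $\rho_0$ comes out explicitly. In Riemannian geometry, the passage from HWI and a Gaussian moment to a defective log-Sobolev inequality is a known device; see Barthe and Kolesnikov \cite{BK}, and also \cite{CGW}. Here the defect is removed by using the same two bounds once more. Apart from the existence and smoothness of the heat semigroup, the only result we quote without proof is Rothaus' elementary inequality \eqref{rothaus}. The results of \cite{BB} on the case $\rho_1>0$ and on isoperimetry (Theorems 1.3 and 1.6 there) are not discussed.

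\medskip

As for examples, complete weighted Riemannian manifolds with Bakry-\'Emery curvature at least $\rho_1$ correspond to $\Gamma^Z=0$ and $\kappa=0$. Theorem \ref{main} is then Wang's theorem in the form of \cite{W2}. Subelliptic operators satisfying \eqref{cd}, among them the sub-Laplacians of Sasakian manifolds with Tanaka-Webster Ricci curvature bounded below, are described in \cite{BG,BB}.

\section{Reverse log-Sobolev and Harnack inequalities for the heat semigroup}

From now on, $\mu(\M)=1$ and $L$ satisfies $\mathrm{CD}(\rho_1,\rho_2,\kappa,\infty)$. We write $\Box=\partial_t-L$, and $\B$ denotes the set of measurable functions $f$ with $0<\inf f\le\sup f<\infty$.

Let $P_t$ be the symmetric sub-Markov semigroup generated by the Friedrichs extension of $L$. We use two standard consequences of local subellipticity and the spectral theorem, in which curvature plays no role (see \cite{BG}). For $t>0$, $P_t$ maps $L^2(\mu)$ continuously into $C^\infty(\M)$. For $f\in L^2(\mu)$, the function $(t,x)\mapsto P_tf(x)$ is a smooth solution of $\Box u=0$ on $(0,\infty)\times\M$.

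Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. By (H.1), the functions $\chi(h_k)\in C_0^\infty(\M)$ tend to $1$ pointwise, and $\|\Gamma(\chi(h_k))\|_\infty\to0$. Taking $\eta=\chi(h_k)$ in the spectral bound $\|P_t\eta-\eta\|_2^2\le t\E(\eta)$ gives $P_t1=1$. So $\mu$ is invariant and Jensen's inequality applies to $P_t$.

\subsection{A comparison lemma}

The next lemma assumes nothing about the growth of $V$ and $W$. Its conclusion concerns the subsolution $tV+t^2W-H$, which corresponds to $\tau=t$. Smaller values of $\tau$ give damped subsolutions, and the damping pays for steeper cutoffs in the classical Caccioppoli inequality.

\begin{lemma}\label{comp}
Let $V,W,H$ be non negative smooth functions on $[0,T]\times\M$, with $H$ bounded. Suppose that for every constant $\tau\in(0,T]$,
\begin{equation}\label{hyp}
\tau\,\Box V+\tau^2\,\Box W-\Box H\le-(V+2\tau W).
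\end{equation}
Then $TV+T^2W\le H$ at time $T$.
\end{lemma}

\begin{proof}
For $0<r\le1$, let $\Phi_r=\tau V+\tau^2W-H$ with $\tau=r^2t$. Since $\Phi_r^+\le\tau(V+2\tau W)$, we get from \eqref{hyp} that, for $t>0$,
\begin{equation}\label{damp}
\Box\Phi_r\le-(1-r^2)(V+2\tau W)\le-\frac{1-r^2}{r^2t}\,\Phi_r^+ .
\end{equation}
Also, by inspection, $\Phi_r\le16\Phi_{r/2}+15H$.

Fix $k$, and put $\varepsilon_k=\|\Gamma(h_k)\|_\infty$, $\eta_r=\chi(h_k/r)$ and
\[
Y_r(t)=\int\eta_r^2(\Phi_r^+)^2d\mu,\qquad S=\sup_{0<r\le1,\ 0\le t\le T}Y_r(t).
\]
We have $Y_r(0)=0$. Moreover $S<\infty$, because every $\eta_r$ is supported in the compact support of $h_k$, where $V$ and $W$ are bounded. Since $\eta_{r/2}=1$ wherever $\Gamma(\eta_r)\neq0$, we have $r^2\Gamma(\eta_r)\le\|\chi'\|_\infty^2\varepsilon_k\eta_{r/2}^2$.

An integration by parts gives
\[
\int\eta_r^2\Phi_r^+L\Phi_r\,d\mu=-\int\big(\eta_r^2\Gamma(\Phi_r^+)+2\eta_r\Phi_r^+\Gamma(\eta_r,\Phi_r^+)\big)d\mu\le\int(\Phi_r^+)^2\Gamma(\eta_r)\,d\mu .
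\]
Together with \eqref{damp}, this yields
\[
r^2Y_r'+\frac{1-r^2}{t}Y_r\le2\|\chi'\|_\infty^2\varepsilon_k\int\eta_{r/2}^2\big(16\Phi_{r/2}^++15H\big)^2d\mu\le b,
\]
where $b=A\varepsilon_k(S+1)$ and $A$ depends only on $\chi$ and $\sup H$. In other words, $t^{(1-r^2)/r^2}(Y_r-bt)$ is non increasing. Hence $Y_r\le bt$ for every $r$, and therefore
\[
S\le AT\varepsilon_k(S+1).
\]
As $S$ is finite, $S\le2AT\varepsilon_k$ for large $k$. In particular $Y_1(T)\to0$ as $k\to\infty$, and Fatou's lemma shows that $\Phi_1^+=0$ at time $T$.
\end{proof}

\subsection{Reverse log-Sobolev inequality}

The following statement, and the computation in its proof, come from \cite{BB,BG}.

\begin{proposition}\label{rev}
For $f\in\B$ and $T>0$,
\[
T\,P_Tf\;\Gamma(\ln P_Tf)\le C_T\big(P_T(f\ln f)-P_Tf\ln P_Tf\big).
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$. For $0\le t\le T$, let $u=P_{t+\delta}f$, $v=\ln u$ and
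\[
V=u\Gamma(v),\qquad W=\rho_2u\Gamma^Z(v),\qquad H=C_T\big(P_{t+\delta}(f\ln f)-u\ln u\big).
\]
These functions are smooth and non negative, $H$ is bounded, and $\Box H=C_TV$. From $\partial_tv=Lv+\Gamma(v)$ and (H.2),
\[
\Box\big(u\Gamma^Z(v)\big)=2u\big[-\Gamma_2^Z(v)+\Gamma^Z(v,\Gamma(v))-\Gamma(v,\Gamma^Z(v))\big]=-2u\Gamma_2^Z(v).
\]
In the same way $\Box V=-2u\Gamma_2(v)$. Thus \eqref{cd} with $\nu=\rho_2\tau$ gives, for $0<\tau\le T$,
\[
\tau\,\Box V+\tau^2\,\Box W\le\Big(\frac{2\kappa}{\rho_2}-2\rho_1\tau\Big)V-2\tau W\le(C_T-1)V-2\tau W .
\]
This is \eqref{hyp}. By Lemma \ref{comp}, $TV\le H$ at time $T$, and we let $\delta\to0$.
\end{proof}

\subsection{Wang's Harnack inequality}

As in \cite{ATW,BB}, we now integrate along a curve while varying the exponent.

\begin{proposition}\label{harnack}
For $f\in\B$, $T>0$, $0<p<1$ and $x,y\in\M$,
\begin{equation}\label{har}
\frac1p\ln P_T(f^p)(x)\le\ln P_Tf(y)+c\,d^2(x,y).
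\end{equation}
\end{proposition}

\begin{proof}
The function $\phi(q,\cdot)=\frac1q\ln P_T(f^q)$ is $C^1$ on $(0,\infty)\times\M$. Proposition \ref{rev}, applied to $f^q$, says exactly that $\partial_q\phi\ge\frac T{C_T}\Gamma(\phi)$. Let $\gamma:[0,\ell]\to\M$ be a subunit curve from $x$ to $y$, and let $q(s)=p+(1-p)s/\ell$. For almost every $s$,
\[
\frac d{ds}\phi(q(s),\gamma(s))\ge\frac{\Gamma(\phi)}{4c\ell}-\sqrt{\Gamma(\phi)}\ge-c\ell .
\]
Integrate over $[0,\ell]$ and take the infimum over $\gamma$.
\end{proof}

\section{HWI inequality and transportation cost}

\subsection{The Donsker-Varadhan inequality}

The next lemma goes back to \cite{DV}. It does not involve curvature.

\begin{lemma}\label{dv}
If $g$ is admissible, $u\in\B$ and $T>0$, then
\[
\int g^2\ln\frac u{P_Tu}\,d\mu\le T\,\E(g).
\]
\end{lemma}

\begin{proof}
Suppose first that $g$ has compact support, and let $v=\ln P_tu$. For $t>0$ we have $\partial_tv=Lv+\Gamma(v)$, so that
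\[
-\frac d{dt}\int g^2v\,d\mu=\int\big(2g\Gamma(g,v)-g^2\Gamma(v)\big)d\mu\le\E(g).
\]
Since $v\to\ln u$ in $L^2(\mu)$ as $t\to0$, integration over $(0,T]$ gives the claim. For general $g$, apply this to $\chi(h_k)g$, whose energy tends to $\E(g)$.
\end{proof}

\subsection{An HWI inequality without vertical term}

\begin{proof}[Proof of Theorem \ref{hwi}]
Let $f=g^2+\varepsilon$ with $\varepsilon>0$, and let $\Pi$ be a coupling of $g^2\mu$ and $\mu$. We apply Lemma \ref{dv} to $u=f^p$, and then integrate \eqref{har} against $\Pi$:
\begin{align*}
\Ent(g^2)\le\int g^2\ln f\,d\mu&\le\frac Tp\E(g)+\int g^2\,\frac1p\ln P_T(f^p)\,d\mu\\
&\le\frac Tp\E(g)+\int\ln P_Tf\,d\mu+c\int d^2\,d\Pi .
\end{align*}
By Jensen's inequality, $\int\ln P_Tf\,d\mu\le\ln(1+\varepsilon)$. Let $\varepsilon\to0$ and take the infimum over $\Pi$.
\end{proof}

The remark and the corollary below are not needed for Theorem \ref{main}.

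\begin{remark}
Take $p=\frac12$ and optimize in $T$. With the Fisher information $I=4\E(g)$ and $\W_2=\W_2(g^2\mu,\mu)<\infty$, we find
\[
\Ent(g^2)\le\sqrt{1+2\kappa/\rho_2}\;\W_2\sqrt I+\rho_1^-\W_2^2 .
\]
For $\rho_1=\kappa=0$ this is the inequality of \cite{OV}, with the same constant.
\end{remark}

\begin{corollary}\label{T2}
Suppose that $\W_2(f\mu,\mu)^2\le c_0\Ent(f)$ for all probability densities $f$, where $c_0\rho_1^-<2$. Choose $p$ and $T$ with $cc_0<1$. Then, for every smooth $f\in\B$,
\[
\Ent(f)\le\frac T{4p(1-cc_0)}\int\frac{\Gamma(f)}f\,d\mu .
\]
\end{corollary}

\begin{proof}
We may assume that $\int f\,d\mu=1$ and that the right-hand side is finite. Apply Theorem \ref{hwi} to $g=\sqrt f$.
\end{proof}

\section{Log-Sobolev inequality under Gaussian integrability}

In this section we assume \eqref{gauss}. Since $\lambda>\rho_1^-/2$, we can fix $p$, $T$ and $\beta$ such that $c<\beta<\lambda$. Let
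\[
D(x)=\int d^2(x,y)\,d\mu(y),\qquad J=\int e^{\beta D}d\mu .
\]
By Minkowski's inequality, $\sqrt{D(x)}\le d(x_0,x)+\sqrt{D(x_0)}$. Hence $J<\infty$.

We shall use Rothaus' inequality (\cite{R}, \cite[Lemma 5.1.4]{BGL}): on a probability space, for every bounded function $g$ and every $a\in\R$,
\begin{equation}\label{rothaus}
\Ent\big((g+a)^2\big)\le\Ent(g^2)+2\int g^2d\mu .
\end{equation}
Theorem \ref{main} follows from the next statement, with $\rho_0=2/K$.

\begin{theorem}
Every admissible function $f$ satisfies $\Ent(f^2)\le K\E(f)$, where
\[
K=T\left(\frac{\beta+c}{p(\beta-c)}+2e^4J^{\frac{4c}{\beta-c}}\right).
\]
\end{theorem}

\begin{proof}
We first show that an admissible function $g$ which vanishes on a set $B$ with $\mu(B)\ge\frac12$ satisfies
\begin{equation}\label{half}
\Ent(g^2)+2\int g^2d\mu\le K\E(g).
\end{equation}
By homogeneity we may assume that $\int g^2d\mu=1$. Let $m=\int g^2D\,d\mu$, which is finite. We claim that, for every $s>0$,
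\begin{align}
\Ent(g^2)&\le\frac Tp\E(g)+cm,\label{one}\\
\beta m&\le\Ent(g^2)+\ln J,\label{two}\\
\tfrac12\ln s&\le2sT\E(g)+cm.\label{three}
\end{align}
The number $m$ is the cost of the product coupling of $g^2\mu$ and $\mu$, so \eqref{one} follows from Theorem \ref{hwi}. Inequality \eqref{two} is Jensen's inequality $\int g^2\ln(e^{\beta D}/g^2)\,d\mu\le\ln J$.

For \eqref{three}, apply \eqref{har} to $F=1+s\1_B$, with $x$ and $y$ exchanged. Since $P_T(\ln F)\le\frac1p\ln P_T(F^p)$ and $\ln P_TF\le sP_T\1_B$, we get
\[
P_T(\ln F)(y)\le sP_T\1_B(x)+c\,d^2(x,y).
\]
Integration against $g^2(x)\,d\mu(x)\,d\mu(y)$ gives
\[
\tfrac12\ln s\le\mu(B)\ln(1+s)\le s\int g^2P_T\1_B\,d\mu+cm .
\]
Now use Lemma \ref{dv} with $u=1-\frac12\1_B$. As $g^2\ln u=0$ and $-\ln P_Tu\ge\frac12P_T\1_B$, we obtain $\int g^2P_T\1_B\,d\mu\le2T\E(g)$. This proves \eqref{three}.

The sum of \eqref{one} and \eqref{two} reads $(\beta-c)m\le\frac Tp\E(g)+\ln J$. Inserting this in the sum of \eqref{one} and \eqref{three}, we find
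\[
\Ent(g^2)+\tfrac12\ln s\le T\left(\frac{\beta+c}{p(\beta-c)}+2s\right)\E(g)+\frac{2c}{\beta-c}\ln J .
\]
The choice $s=e^4J^{4c/(\beta-c)}$ gives \eqref{half}.

Finally, let $f$ be admissible, let $a$ be a median of $f$, and let $g_\pm=(f-a)^\pm$. Both functions satisfy \eqref{half}. Since $g_+g_-=0$ and $t\ln t$ is superadditive, $\Ent((f-a)^2)\le\Ent(g_+^2)+\Ent(g_-^2)$. Therefore, by \eqref{rothaus},
\[
\Ent(f^2)\le\sum_\pm\Big(\Ent(g_\pm^2)+2\int g_\pm^2\,d\mu\Big)\le K\big(\E(g_+)+\E(g_-)\big)=K\E(f).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. Aida, \emph{Uniform positivity improving property, Sobolev inequalities, and spectral gaps}, J. Funct. Anal. 158 (1998), 152--185.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Gradient estimates and Harnack inequalities on non-compact Riemannian manifolds}, Stochastic Process. Appl. 119 (2009), 3653--3670.

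\bibitem{BE} D. Bakry, M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{BK} F. Barthe, A. V. Kolesnikov, \emph{Mass transport and variants of the logarithmic Sobolev inequality}, J. Geom. Anal. 18 (2008), 921--979.

\bibitem{BB} F. Baudoin, M. Bonnefont, \emph{Log-Sobolev inequalities for subelliptic operators satisfying a generalized curvature dimension inequality}, J. Funct. Anal. 262 (2012), 2646--2676; arXiv:1106.0491.

\bibitem{BB2} F. Baudoin, M. Bonnefont, \emph{Curvature-dimension estimates for the Laplace-Beltrami operator of a totally geodesic foliation}, arXiv:1412.3777.

\bibitem{BG} F. Baudoin, N. Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. 19 (2017), 151--219; arXiv:1101.3590.

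\bibitem{BoGL} S. Bobkov, I. Gentil, M. Ledoux, \emph{Hypercontractivity of Hamilton-Jacobi equations}, J. Math. Pures Appl. 80 (2001), 669--696.

\bibitem{CGW} P. Cattiaux, A. Guillin, L. Wu, \emph{A note on Talagrand's transportation inequality and logarithmic Sobolev inequality}, Probab. Theory Related Fields 148 (2010), 285--304.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, I}, Comm. Pure Appl. Math. 28 (1975), 1--47.

\bibitem{FP} C. Fefferman, D. H. Phong, \emph{Subelliptic eigenvalue problems}, Conference on harmonic analysis in honor of Antoni Zygmund, Wadsworth, 1983, 590--606.

\bibitem{G} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{OV} F. Otto, C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000), 361--400.

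\bibitem{R} O. S. Rothaus, \emph{Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities}, J. Funct. Anal. 64 (1985), 296--313.

\bibitem{W1} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.

\bibitem{W2} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities: conditions and counterexamples}, J. Operator Theory 46 (2001), 183--197.

\bibitem{W3} F.-Y. Wang, \emph{Generalized curvature condition for subelliptic diffusion processes}, arXiv:1202.0778.

\end{thebibliography}

\end{document}
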